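\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\title{A short proof of the Hodge index theorem for $m$-positive classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's mixed Hodge index theorem for $m$-positive
classes on a compact K\"ahler manifold. The linear case is proved from the
definitions, by locating the roots of a polynomial in one variable. It needs
neither G{\aa}rding's inequality, nor the convexity of hyperbolicity cones,
nor the theory of complete hyperbolic polynomials.
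\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical and mixed Hodge index theorems}
Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and let
$\omega$ denote both a K\"ahler metric and its class. By the classical Hodge
index theorem, a non-zero class $\beta\in H^{1,1}(X,\mathbb{R})$ with
$\omega^{n-1}\cdot\beta=0$ satisfies $\omega^{n-2}\cdot\beta^2<0$. The copies
of $\omega$ may be replaced by different K\"ahler classes
(see \cite{Gro90,Tim98,DN06,Cat08}).

Xiao \cite{Xia18a} showed that some of these classes need not be K\"ahler.
A real $(1,1)$-form $\widehat{\alpha}$ is \emph{$m$-positive} with respect to
$\omega$ when
\begin{equation*}
  \widehat{\alpha}^k\wedge\omega^{n-k}>0,\qquad 1\leq k\leq m,
\end{equation*}
at every point, and a class is $m$-positive when it contains a smooth form of
this kind. For $m<n$ such a form may have negative eigenvalues.

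\subsection{The main result}
The purpose of this note is to simplify the proof of the following theorem.

\begin{thrmx}[Xiao \cite{Xia18a}]\label{thrm main}
Let $2\leq m\leq n$, and suppose that
$\alpha_1,\dots,\alpha_{m-1}\in H^{1,1}(X,\mathbb{R})$ are $m$-positive with
respect to $\omega$. Put $\Omega=\alpha_1\cdots\alpha_{m-2}$ and
\begin{equation*}
  P^{1,1}(X,\mathbb{C})=\{\gamma\in H^{1,1}(X,\mathbb{C})\mid
  \omega^{n-m}\cdot\Omega\cdot\alpha_{m-1}\cdot\gamma=0\}.
\end{equation*}
Then:
\begin{itemize}
  \item the Hermitian form
  $Q(\beta,\gamma)=\omega^{n-m}\cdot\Omega\cdot\beta\cdot\overline{\gamma}$
  is negative definite on $P^{1,1}(X,\mathbb{C})$;
  \item $H^{1,1}(X,\mathbb{C})=P^{1,1}(X,\mathbb{C})\oplus\mathbb{C}\alpha_{m-1}$;
  \item multiplication by $\omega^{n-m}\cdot\Omega$ maps
  $H^{1,1}(X,\mathbb{C})$ isomorphically onto $H^{n-1,n-1}(X,\mathbb{C})$.
\end{itemize}
\end{thrmx}

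Xiao reduces the theorem to forms with constant coefficients by solving a
Laplacian equation, in the spirit of \cite{DN06}, and we keep this step. The
difficulty lies in the linear case. For this,
\cite[Theorems 2.3--2.5 and Example 2.6]{Xia18a} quotes most of G{\aa}rding's
theory of hyperbolic polynomials \cite{Gar59} (see also \cite{Hor94,HL09}):
\begin{enumerate}
  \item hyperbolicity holds at every point of the hyperbolicity cone, and
  passes to derivatives in the directions of that cone;
  \item the cone is convex, and for the $m$-th elementary symmetric polynomial
  it consists exactly of the $m$-positive forms;
  \item G{\aa}rding's inequality for the polarized form, with its equality case;
  \item completeness passes to derivatives of degree at least two;
  \item the polarized form of a complete polynomial stays strictly positive
  when one argument is a non-zero boundary point of the cone.
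\end{enumerate}

The later proofs known to us use at least as much machinery. Zhang \cite{Zha20}
generalizes Theorem \ref{thrm main} by applying G{\aa}rding's theory
repeatedly. Li \cite{Li26} has recently extended it to all bidegrees; his direct
proof uses the convexity of the $m$-positive cone and Cattani's theorem on
polarized Hodge--Lefschetz modules \cite{Cat08}. The inductions on the dimension
in \cite{Tim98,SvH19,Xia18b} assume that the forms are at least semipositive.

Our proof quotes nothing about hyperbolic polynomials. One root count
(Lemma \ref{lem roots}) gives what is needed of both parts of (1) at once.
Items (2)--(5) are not used, because of three observations.
\begin{itemize}
  \item The linear Hodge-index inequality can be read off from the
  non-vanishing of one complex quadratic expression.
  \item If equality holds, a linear function has an interior maximum. This lets
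  us replace one $\alpha_j$ by $\omega$, and so lower $m$.
  \item The equality case implies that the Laplacian equation is elliptic,
  because $(i\xi\wedge\overline{\xi})^2=0$ for every $(1,0)$-form $\xi$.
\end{itemize}

The individual devices have earlier sources. Lemma \ref{lem roots} combines
G{\aa}rding's deformation of roots \cite{Gar59} with the usual proof of the
Gauss--Lucas theorem. The first observation is a form of the known fact that
homogeneous stable polynomials are Lorentzian (see \cite{BH20}). The second is
modelled on the way non-degeneracy is deduced from an inequality of lower degree
by Alexandrov \cite{Ale38} and Timorin \cite{Tim98}, and in the theory of
Lorentzian polynomials \cite{BH20,BL23}. What this note contributes is the
shorter route through them.

Section \ref{sec prel} contains the root count, the notation and the Laplacian
equation. In Section \ref{sec hodge} we treat the linear case and then prove
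Theorem \ref{thrm main}.

\section{Preliminaries}\label{sec prel}

\subsection{A root count}
Let $P$ be a real homogeneous polynomial of degree $d$ on a finite-dimensional
real vector space $V$. We extend $P$ to $V\oplus iV$ and write $\partial_aP$
for its derivative in the direction $a\in V$.

\begin{defn}
We set
\begin{equation*}
  H(P)=\{e\in V\mid P(e+ix)\neq0\ \text{for all}\ x\in V\}.
\end{equation*}
\end{defn}

Clearly $P$ has no zero on $H(P)$, and $H(P)$ is stable under multiplication by
positive numbers. Its elements are the hyperbolic directions of $P$, but we
shall use only the definition.

\begin{lem}\label{lem roots}
Assume that $d\geq1$ and $e\in H(P)$, and that $a\in V$ is joined to $e$ by a
path in $V$ on which $P$ does not vanish. Then
\begin{equation*}
  e+a\in H(P)\qquad\text{and}\qquad e\in H(\partial_aP).
\end{equation*}
\end{lem}

\begin{proof}
Let $a_t$ be the path, with $a_0=e$ and $a_1=a$. Fix $x\in V$ and put
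\begin{equation*}
  f_t(z)=P(e+ix+za_t),\qquad z\in\mathbb{C}.
\end{equation*}
The coefficient of $z^d$ is $P(a_t)\neq0$, so the $d$ roots of $f_t$ move
continuously with $t$. They never meet the imaginary axis, since
$f_t(is)=P(e+i(x+sa_t))\neq0$ for real $s$. They start to the left of it, since
$f_0(r+is)=P((1+r)e+i(x+se))\neq0$ for $r\geq0$. Hence the roots
$z_1,\dots,z_d$ of $f_1$ have negative real parts, and so do their reciprocals.
Therefore
\begin{equation*}
  P(e+a+ix)=f_1(1)\neq0,\qquad
  \partial_aP(e+ix)=f_1'(0)=-f_1(0)\sum_{j=1}^d\frac{1}{z_j}\neq0.\qedhere
\end{equation*}
\end{proof}

\subsection{Forms with constant coefficients}\label{sec forms}
From now on $V=\Lambda^{1,1}_{\mathbb{R}}(\mathbb{C}^n)$ is the space of real
$(1,1)$-forms with constant coefficients, and $\omega\in V$ is positive
definite. We omit the wedge sign between such forms, and identify forms of top
degree with numbers by dividing by $\omega^n$. Put
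$\sigma_k(\zeta)=\omega^{n-k}\zeta^k$. For $\beta\in V$, the number
$\binom{n}{k}\sigma_k(\beta)$ is the $k$-th elementary symmetric function of
the eigenvalues $\lambda_1,\dots,\lambda_n\in\mathbb{R}$ of $\beta$ with
respect to $\omega$.

The $m$-positive forms make up the open cone
\begin{equation*}
  \Gamma_m=\{\alpha\in V\mid\sigma_1(\alpha)>0,\dots,\sigma_m(\alpha)>0\},
\end{equation*}
which contains the positive definite forms. It is path connected, because for
$\alpha\in\Gamma_m$, $0\leq t\leq1$ and $k\leq m$ we have
\begin{equation*}
  \sigma_k((1-t)\omega+t\alpha)
  =\sum_{j=0}^k\binom{k}{j}(1-t)^{k-j}t^j\sigma_j(\alpha)>0.
\end{equation*}

\subsection{Laplacian equations}
We use one standard fact from analysis. On a compact manifold, the image of a
formally self-adjoint elliptic operator acting on smooth functions consists of
the smooth functions orthogonal to its kernel (see \cite[Section 5.2]{Voi07}).

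\begin{lem}\label{lem laplace}
Let $\Theta$ be a smooth closed real $(n-1,n-1)$-form on $X$ such that
$\Theta\wedge i\xi\wedge\overline{\xi}>0$ for every non-zero $(1,0)$-covector
$\xi$. Then every smooth real $(n,n)$-form with integral zero equals
$\Theta\wedge i\partial\overline{\partial}u$ for some smooth real function $u$.
\end{lem}

\begin{proof}
The real operator $Lu=\Theta\wedge i\partial\overline{\partial}u/\omega^n$ is
elliptic by hypothesis. For real $u,v$, Stokes' formula gives
\begin{equation*}
  \int_X v\,Lu\,\omega^n=-\int_X\Theta\wedge i\partial v\wedge\overline{\partial}u.
\end{equation*}
Conjugating this identity shows that $L$ is formally self-adjoint. Taking $v=u$
shows that its kernel consists of the constants.
\end{proof}

\section{Hodge-index type inequalities}\label{sec hodge}

\subsection{The linear case}
We use the notation of Section \ref{sec forms}, with $2\leq m\leq n$.

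\begin{lem}\label{lem nonzero}
Let $\alpha,\alpha_1,\dots,\alpha_m\in\Gamma_m$ and $\beta\in V$. Then
\begin{equation}\label{eq nonzero}
  \omega^{n-m}\alpha_1\cdots\alpha_k(\alpha+i\beta)^{m-k}\neq0,
  \qquad 0\leq k\leq m,
\end{equation}
and
\begin{equation}\label{eq positive}
  \omega^{n-m}\alpha_1\cdots\alpha_m>0.
\end{equation}
\end{lem}

\begin{proof}
We have $\sigma_n(\omega+i\beta)=\prod_j(1+i\lambda_j)\neq0$ for every $\beta$,
so $\omega\in H(\sigma_n)$. Since $\partial_\omega\sigma_k=k\sigma_{k-1}$,
repeated use of Lemma \ref{lem roots} with $e=a=\omega$ gives
$\omega\in H(\sigma_m)$.

Choose $\varepsilon>0$ with $\alpha-\varepsilon\omega\in\Gamma_m$. As $\Gamma_m$
is path connected and $\sigma_m>0$ on it, Lemma \ref{lem roots} applies to
$e=\varepsilon\omega$ and $a=\alpha-\varepsilon\omega$, and gives
$\alpha\in H(\sigma_m)$. Thus $\Gamma_m\subset H(\sigma_m)$.

Put $P_k(\zeta)=\omega^{n-m}\alpha_1\cdots\alpha_k\zeta^{m-k}$, so that
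$P_0=\sigma_m$ and $\partial_{\alpha_{k+1}}P_k=(m-k)P_{k+1}$. Suppose that
$k<m$ and $\Gamma_m\subset H(P_k)$. Then $P_k$ has no zero on $\Gamma_m$, so
Lemma \ref{lem roots} applies to $a=\alpha_{k+1}$ and every $e\in\Gamma_m$. It
gives $\Gamma_m\subset H(P_{k+1})$. This proves \eqref{eq nonzero}.

By the case $k=m$, the left side of \eqref{eq positive} has no zero on the
connected set $(\Gamma_m)^m$. It equals $1$ at $(\omega,\dots,\omega)$, so it
is positive.
\end{proof}

\begin{prop}\label{prop linear}
Let $\alpha_1,\dots,\alpha_{m-1}\in\Gamma_m$ and put
$\Psi=\omega^{n-m}\alpha_1\cdots\alpha_{m-2}$. If $\beta\in V$ satisfies
$\Psi\alpha_{m-1}\beta=0$, then $\Psi\beta^2\leq0$, with equality only for
$\beta=0$.
\end{prop}

\begin{proof}
Write $\alpha=\alpha_{m-1}$. For real $t$, the real number
\begin{equation*}
  \Psi(\alpha+it\beta)^2=\Psi\alpha^2-t^2\,\Psi\beta^2
\end{equation*}
is never zero by \eqref{eq nonzero}, and $\Psi\alpha^2>0$ by
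\eqref{eq positive}. Hence $\Psi\beta^2\leq0$.

Suppose that $\Psi\beta^2=0$. Then $\beta$ maximizes
$\gamma\mapsto\Psi\gamma^2$ on the hyperplane
$\{\gamma\in V\mid\Psi\alpha\gamma=0\}$, so $\Psi\beta\gamma=0$ for all
$\gamma$ in this hyperplane. The same holds for $\gamma=\alpha$, which lies
outside it. Thus
\begin{equation}\label{eq kernel}
  \Psi\beta\gamma=0\qquad\text{for all}\ \gamma\in V.
\end{equation}

We prove that $\beta=0$ by induction on $m$. If $m=2$, then \eqref{eq kernel}
with $\gamma=\omega$ and $\gamma=\beta$ gives
$\sum_j\lambda_j=\sum_{j<k}\lambda_j\lambda_k=0$. So $\sum_j\lambda_j^2=0$ and
$\beta=0$.

If $m\geq3$, write $\Psi=T\alpha_1$ with
$T=\omega^{n-m}\alpha_2\cdots\alpha_{m-2}$. Let $\gamma\in\Gamma_m$. By
\eqref{eq kernel} we have $(T\gamma)\alpha_1\beta=0$. The inequality already
proved, applied to the list $\gamma,\alpha_2,\dots,\alpha_{m-2},\alpha_1$,
therefore gives $T\gamma\beta^2\leq0$. So the linear function
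$\gamma\mapsto T\gamma\beta^2$ is non-positive on the open set $\Gamma_m$. It
vanishes at $\alpha_1\in\Gamma_m$, hence it vanishes identically. Taking
$\gamma=\omega$ here and in \eqref{eq kernel}, we obtain
\begin{equation*}
  (T\omega)\beta^2=0,\qquad (T\omega)\alpha_1\beta=0.
\end{equation*}
This is the equality case for $m-1$ and the list
$\alpha_2,\dots,\alpha_{m-2},\alpha_1$, whose members lie in
$\Gamma_m\subset\Gamma_{m-1}$. Hence $\beta=0$.
\end{proof}

\begin{cor}\label{cor elliptic}
In the setting of Proposition \ref{prop linear}, we have
$\Psi\alpha_{m-1}\wedge i\xi\wedge\overline{\xi}>0$ for every non-zero
$(1,0)$-covector $\xi$.
\end{cor}

\begin{proof}
Put $\beta=i\xi\wedge\overline{\xi}$. Since $\beta+\varepsilon\omega\in\Gamma_m$
for all $\varepsilon>0$, \eqref{eq positive} gives
$\Psi\alpha_{m-1}\beta\geq0$. Since $\beta\neq0$ and $\beta^2=0$,
Proposition \ref{prop linear} excludes $\Psi\alpha_{m-1}\beta=0$.
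\end{proof}

\subsection{Proof of the main result}
The passage to cohomology follows \cite[Section 3.2]{Xia18a}.

\begin{proof}[Proof of Theorem \ref{thrm main}]
Choose $m$-positive representatives $\widehat{\alpha}_j$ of the classes
$\alpha_j$, and consider the closed forms
\begin{equation*}
  \Psi=\omega^{n-m}\wedge\widehat{\alpha}_1\wedge\dots\wedge\widehat{\alpha}_{m-2},
  \qquad \Theta=\Psi\wedge\widehat{\alpha}_{m-1}.
\end{equation*}
By Corollary \ref{cor elliptic}, $\Theta$ satisfies the hypothesis of
Lemma \ref{lem laplace}.

Let $\beta\neq0$ be a real class in $P^{1,1}(X,\mathbb{C})$, with a smooth real
representative $\widehat{\beta}$. Then $\int_X\Theta\wedge\widehat{\beta}=0$.
By Lemma \ref{lem laplace}, after subtracting some
$i\partial\overline{\partial}u$ from $\widehat{\beta}$ we have
$\Theta\wedge\widehat{\beta}=0$ at every point. By
Proposition \ref{prop linear}, the form $\Psi\wedge\widehat{\beta}^2$ is
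non-positive, and it is negative on the non-empty open set where
$\widehat{\beta}\neq0$. Hence
\begin{equation*}
  Q(\beta,\beta)=\int_X\Psi\wedge\widehat{\beta}^2<0.
\end{equation*}
The real and imaginary parts $\beta_1,\beta_2$ of any
$\gamma\in P^{1,1}(X,\mathbb{C})$ lie in the same space, and
$Q(\gamma,\gamma)=Q(\beta_1,\beta_1)+Q(\beta_2,\beta_2)$. This proves the first
assertion.

The space $P^{1,1}(X,\mathbb{C})$ is the kernel of the linear form
$Q(\cdot,\alpha_{m-1})$, and $Q(\alpha_{m-1},\alpha_{m-1})>0$ by
\eqref{eq positive}. This proves the second assertion.

If $\omega^{n-m}\cdot\Omega\cdot\gamma=0$, then
$\gamma\in P^{1,1}(X,\mathbb{C})$ and $Q(\gamma,\gamma)=0$, so $\gamma=0$. The
third assertion follows, because $H^{1,1}(X,\mathbb{C})$ and
$H^{n-1,n-1}(X,\mathbb{C})$ have the same dimension by Serre duality.
\end{proof}

\subsection{Log-concavity}
For completeness we deduce the second theorem of \cite{Xia18a}.

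\begin{cor}[Xiao]
For $m$-positive classes $\alpha,\beta$, put
$a_k=\omega^{n-m}\cdot\alpha^k\cdot\beta^{m-k}$. For each $1\leq k\leq m-1$ we
have $a_k^2\geq a_{k-1}a_{k+1}$, with equality exactly when $\alpha$ and
$\beta$ are proportional.
\end{cor}

\begin{proof}
All the $a_j$ are positive by \eqref{eq positive}. Apply
Theorem \ref{thrm main} with $\Omega=\alpha^{k-1}\cdot\beta^{m-k-1}$ and
$\alpha_{m-1}=\alpha$. The class $\gamma=\beta-(a_k/a_{k+1})\alpha$ lies in
$P^{1,1}(X,\mathbb{C})$, so
\begin{equation*}
  a_{k-1}-a_k^2/a_{k+1}=Q(\gamma,\gamma)\leq0.
\end{equation*}
Equality means that $\gamma=0$, that is, that $\beta$ is a multiple of $\alpha$.
\end{proof}

\end{document}
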